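\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Geom}{Geom}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bE{\mathbb{E}}
\def\lar{\leftarrow}

\begin{document}
\title{Random sampling of plane partitions in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a generator that draws a plane partition of size exactly $n$ uniformly at random in expected time $O(n^{2/3})$, in the real-arithmetic model used for Boltzmann samplers. This order is optimal, since a random plane partition of size $n$ has $\Omega(n^{2/3})$ non-zero entries. Bodini, Fusy and Pivoteau obtained $O(n^{4/3})$ for exact size and $O(n(\ln n)^3)$ for approximate size, and Arratia and DeSalvo reached the latter bound for exact size. Our generator builds the plane partition slice by slice. It relies on a hook walk that removes a horizontal strip, on a data structure that performs each walk in constant amortized time, and on a rejection scheme in several stages.
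\end{abstract}

\maketitle

\section*{Introduction}

A plane partition is an array of non-negative integers with weakly decreasing rows and columns, or equivalently a heap of cubes stacked in a corner. Its size is the number of cubes. Plane partitions were counted by MacMahon and, asymptotically, by Wright~\cite{Wr}. Large random plane partitions form a basic model of a crystal surface, whose limit shape and local statistics were found by Cerf and Kenyon~\cite{CK} and by Okounkov and Reshetikhin~\cite{OR}. This article determines how much time is needed to generate one.

Bodini, Fusy and Pivoteau~\cite{BFP} draw a multiset with a Boltzmann sampler~\cite{DFLS}, reject until its size is suitable, and apply a bijection of Pak~\cite{Pak}. The expected cost is $O(n^{4/3})$ for size exactly $n$, and $O(n(\ln n)^3)$ for a size close to $n$. With probabilistic divide-and-conquer, Arratia and DeSalvo~\cite{AD} (see also~\cite{De}) shorten the rejection phase by a factor of order $n^{1/3}$. Exact-size sampling then costs $O(n(\ln n)^3)$, the bound for the bijection, and we know of no better published bound. Other exact generators are due to Krattenthaler~\cite{Kr} for plane partitions in a box, and to Borodin~\cite{Bo} and Betea et al.~\cite{BBBCCV} for Schur processes, which include the Boltzmann model. They perform a number of local updates that is cubic in the linear dimension of the heap. However, the entropy and the surface area of the heap are only of order $n^{2/3}$, so there is room for a sampler that is sublinear in the size.

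We give an exact-size sampler of expected running time $O(n^{2/3})$, with no logarithmic factor and with all precomputations included (Theorem~\ref{theo:main}). Writing down the array already takes time $\Omega(n^{2/3})$. Hence the complexity is $\Theta(n^{2/3})$, both for exact-size and for approximate-size sampling.

Three ingredients are involved. First, under the Boltzmann model the diagonal slices form a Markov chain. Its transitions are those of the noncolliding walks of Petrov~\cite{Pe} and Petrov and Tikhonov~\cite{PT}, in which many interacting particles jump at once. We show that a transition can be realised by inserting the particles one at a time, each insertion being followed by a single draw from an explicit distribution. That distribution is, up to notation, the one produced by Kerov's $q$-analogue~\cite{Ke} of the hook walk of Greene, Nijenhuis and Wilf~\cite{GNW}.

Second, we perform these draws exactly, in constant amortized time. The interaction between particles is split into dyadic scales, as in the fast multipole method~\cite{GR}, and approximated lazily. The error is then cancelled by a Poisson rejection test of the kind used by Beskos and Roberts~\cite{BR}.

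Third, we reach the exact size by applying the divide-and-conquer principle of~\cite{AD} in stages, with the Boltzmann parameter adjusted at each stage. The acceptance probabilities are never computed. They are simulated by an algorithmic form of Erd\H{o}s's argument for the Littlewood--Offord problem~\cite{Er}.

{\bf Outline of the paper.}
Section~\ref{sec:def} encodes plane partitions as chains of partitions. Section~\ref{sec:walk} presents the hook walk for horizontal strips. Section~\ref{sec:tools} fixes the model of computation and provides two sampling primitives. The sampler is assembled and proved uniform in Section~\ref{sec:samplers}, where the main theorem is stated. Its running time and the lower bound are established in Section~\ref{sec:comp}.

\section{Definitions}\label{sec:def}

A \emph{plane partition} is an array $\pi=(\pi_{i,j})_{i,j\ge1}$ of non-negative integers, weakly decreasing in $i$ and in $j$, whose sum $|\pi|$ is finite. The class of plane partitions is denoted by $\cP$. Permuting the three axes of the heap of cubes $\{(i,j,k):1\le k\le\pi_{i,j}\}$ preserves the size.

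For an integer partition $\lambda$, we write $|\lambda|$ for its size, $\ell(\lambda)$ for its number of parts, $\lambda'_j$ for the height of its $j$th column, and $h(c)$ for the hook-length of a cell $c$. The \emph{width} is $w(\lambda):=\lambda_1+\ell(\lambda)$. The \emph{Durfee size} $\delta(\lambda)$ is the side of the largest square contained in $\lambda$. Note that
\begin{equation}\label{eq:durfee}
|\lambda|\le\delta(\lambda)\,w(\lambda).
\end{equation}
We write $\lambda\succ\mu$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. Equivalently, every column either \emph{stays} ($\mu'_j=\lambda'_j$) or \emph{moves} ($\mu'_j=\lambda'_j-1$). In that case $\delta(\lambda)-\delta(\mu)\in\{0,1\}$. The \emph{gain} $g(\lambda,\mu)$ is the total height of the staying columns. With $\mathrm n(\lambda):=\sum_j\binom{\lambda'_j}{2}$, it equals $|\mu|+\mathrm n(\mu)-\mathrm n(\lambda)$.

A \emph{chain of shape $\lambda$} is a sequence $\gamma=(\lambda=\lambda^0\succ\lambda^1\succ\cdots)$ that is eventually empty. Its size is the sum of the gains, that is, $|\gamma|=\sum_{t\ge1}|\lambda^t|-\mathrm n(\lambda)$. By the principal specialisation of Schur functions~\cite[Cor.~7.21.3]{St}, the generating function of these chains is
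\begin{equation}\label{eq:hook}
Z_\lambda(x)=x^{-\mathrm n(\lambda)}\,\mathsf s_\lambda(1,x,x^2,\dots)=\prod_{c\in\lambda}\frac1{1-x^{h(c)}}.
\end{equation}
The \emph{Boltzmann model} at $x\in(0,1)$ gives $\gamma$ the probability $x^{|\gamma|}/Z_\lambda(x)$. We let $p_{\lambda,x}(v)$ be the probability that $|\gamma|=v$. This model is Markovian: the first step leads to $\mu\prec\lambda$ with probability
\begin{equation}\label{eq:trans}
x^{g(\lambda,\mu)}Z_\mu(x)/Z_\lambda(x),
\end{equation}
and what follows is a Boltzmann chain of shape $\mu$.

The \emph{slices} of $\pi$ are the partitions $\kappa^s:=(\pi_{k,k+s})_{k\ge1}$ for $s\ge0$ and $\kappa^s:=(\pi_{k-s,k})_{k\ge1}$ for $s<0$. Let $\cP_L$ be the class of plane partitions with at most $L$ non-zero rows and with entries at most $L$. For $\pi\in\cP_L$ and $s\ge-L$, let $\lambda^s$ be the partition obtained by putting $\max(-s,0)$ parts equal to $L$ in front of $\kappa^s$.

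\begin{lemma}\label{lem:chain}
The map $\pi\mapsto(\lambda^s)_{s\ge-L}$ is a size-preserving bijection from $\cP_L$ to the chains whose shape is the square $(L^L)$.
\end{lemma}
\begin{proof}
An array is a plane partition if and only if $\cdots\prec\kappa^{-1}\prec\kappa^0\succ\kappa^1\succ\cdots$. It has at most $L$ non-zero rows if and only if $\kappa^{-L}$ is empty. For $s<0$, the relation $\lambda^s\succ\lambda^{s+1}$ says that $\kappa^s\prec\kappa^{s+1}$ and $\kappa^{s+1}_1\le L$. Moreover, in any chain starting from $(L^L)$ at time $-L$, the first $-s$ parts at time $s<0$ equal $L$. Hence the map is bijective. The parts added at times $s>-L$ sum to $L\binom L2=\mathrm n(L^L)$, so sizes agree.
\end{proof}

\section{A hook walk for horizontal strips}\label{sec:walk}

Fix $x\in(0,1)$ and put $(x;x)_k:=\prod_{i=1}^k(1-x^i)$. For an integer $d\ne0$ define
\[
\rho(d):=\frac{1-x^{d-1}}{1-x^d}\ge0,
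\]
which vanishes only at $d=1$. Telescoping gives
\begin{equation}\label{eq:tele}
\rho(-1)\rho(-2)\cdots\rho(-k)=\frac{x^{-k-1}-1}{x^{-1}-1}.
\end{equation}

We represent the columns of $\lambda$ by \emph{particles} at the positive integers
\[
X(\lambda):=\{\lambda'_j+\lambda_1-j:\ 1\le j\le\lambda_1\}.
\]
A step $\lambda\succ\mu$ is described by the set $J\subseteq X(\lambda)$ of staying particles, the others going down by one. For a finite set $X$ of positive integers and $J\subseteq X$, let $I:=X\setminus J$ and
\begin{equation}\label{eq:PX}
P_X(J):=x^{-\binom{|J|}2}\prod_{j\in J}x^j\prod_{i\in I}(1-x^i)\prod_{i\in I,\,j\in J}\rho(i-j).
\end{equation}
With $X=X(\lambda)$, this is the transition probability~\eqref{eq:trans}. Indeed, the usual form of the product of the hooks is
\[
Z_\lambda(x)=\prod_{a>a'\in X}(1-x^{a-a'})\Big/\prod_{a\in X}(x;x)_a,
\]
and the same formula holds for $\mu$ with the new positions of the particles. Also $g(\lambda,\mu)=\sum_{j\in J}(j-|X\cap[1,j)|)$. So each pair of staying particles contributes $x^{-1}$, and a pair $(i,j)\in I\times J$ contributes $\rho(i-j)$, in either order. If $J$ does not come from a partition $\mu$, then~\eqref{eq:PX} contains the factor $\rho(1)=0$.

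A \emph{word} is a map $f:\mathbb Z\to\{0,1\}$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. For a finite set $J$ of integers smaller than $a$, let $f_{J,a}$ be the indicator of $J\cup[a,\infty)$. Every word has this form. Define
\begin{equation}\label{eq:nu}
\nu_f(z):=f(z)\prod_{u<z,\ f(u)=1}\rho(z-u)\prod_{u>z,\ f(u)=0}\rho(z-u)^{-1}.
\end{equation}
This is the hook walk distribution mentioned in the introduction. We only use the formula, which is invariant under simultaneous translation of $f$ and $z$.

\begin{lemma}\label{lem:nu}
For $f=f_{J,a}$, the function $\nu_f$ is a probability distribution on $J\cup\{a\}$, with
\[
\nu_f(a)=\prod_{j\in J}\rho(a-j),\qquad
\nu_f(z)=\frac{x^{-1}-1}{x^{z-a}-1}\prod_{j\in J\setminus\{z\}}\rho(z-j)\quad(z\in J).
\]
Moreover $\sum_z\nu_f(z)x^z=x^{a-|J|}$.
\end{lemma}
\begin{proof}
For $z>a$ the factor $\rho(1)$ occurs in~\eqref{eq:nu}. The two expressions follow from~\eqref{eq:nu} and~\eqref{eq:tele}. Comparing residues, they give
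\[
\frac1{y-x^{-a}}\prod_{j\in J}\frac{y-x^{-j-1}}{y-x^{-j}}=\sum_z\frac{\nu_f(z)}{y-x^{-z}}.
\]
Letting $y\to\infty$ shows that the total mass is $1$, and $y=0$ gives the last claim.
\end{proof}

\begin{proposition}[Insertion rule]\label{prop:insert}
Let $a$ be a positive integer larger than all elements of $X$. Draw $J$ from $P_X$, and then $z$ from $\nu_{f_{J,a}}$. Form the set $J\cup\{a\}$, and delete $z$ from it with probability $1-x^z$. The resulting set $J'$ has distribution $P_{X\cup\{a\}}$.
\end{proposition}
\begin{proof}
Fix $J\subseteq X$ and $I=X\setminus J$. The outcome $J'=J$ arises only from $J$, by deleting $a$. Its probability is $P_X(J)(1-x^a)\prod_{j\in J}\rho(a-j)=P_{X\cup\{a\}}(J)$.

The outcome $J'=J\cup\{a\}$ arises from $J$ without deletion, or from $J\cup\{i\}$ with $i\in I$ by deleting $i$. Directly from~\eqref{eq:PX},
\begin{equation}\label{eq:ratio}
P_X(J\cup\{i\})\,(1-x^i)\prod_{j\in J}\rho(i-j)=P_X(J)\,x^{i-|J|}\prod_{k\in I\setminus\{i\}}\rho(k-i).
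\end{equation}
With Lemma~\ref{lem:nu}, the probability of this outcome is therefore
\[
P_X(J)\,x^{a-|J|}\Big(1+\sum_{i\in I}\frac{x^i-x^{i-1}}{x^a-x^i}\prod_{k\in I\setminus\{i\}}\rho(k-i)\Big).
\]
The bracket is the partial fraction expansion of $\prod_{k\in I}(y-x^{k-1})/(y-x^k)$, evaluated at $y=x^a$. It thus equals $\prod_{k\in I}\rho(k-a)$, and we obtain $P_{X\cup\{a\}}(J\cup\{a\})$.
\end{proof}

By induction, $P_X$ is a probability distribution for every $X$. A run of consecutive particles at the bottom can be treated all at once. If $X=[H,H')$ with $1\le H\le H'$, the factor $\rho(1)$ forces $J=[H'-r,H')$ for some $0\le r\le H'-H$. By~\eqref{eq:ratio} and~\eqref{eq:tele}, the distribution $(q_r)$ of $r$ satisfies
\begin{equation}\label{eq:packed}
q_0=\frac{(x;x)_{H'-1}}{(x;x)_{H-1}},\qquad
\frac{q_{r+1}}{q_r}=\frac{x^H(1-x^{H'-H-r})}{(1-x^{H'-r-1})(1-x^{r+1})}.
\end{equation}
Given a table of the values $(x;x)_k$, one can draw $r$ by inversion in time $O(1+r)$.

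\section{Two sampling primitives}\label{sec:tools}

From now on the target size $n$ is larger than a suitable absolute constant. Smaller sizes are left to the sampler of~\cite{BFP}. We set
\[
\xi:=1-(2\zeta(3)/n)^{1/3},\qquad N:=-1/\ln\xi=\Theta(n^{1/3}),\qquad L:=\lceil20N\ln N\rceil.
\]
A parameter $x$ is \emph{admissible} if $e^{-2/N}\le x\le e^{-1/(2N)}$. All implied constants are absolute.

\medskip
\noindent\textbf{Complexity model.}
As in~\cite{DFLS,BFP}, we count at unit cost an arithmetic operation or a comparison on real numbers, an evaluation of $\exp$ or $\ln$, a uniform draw in $(0,1)$, and a memory access. Integer parts are taken only of numbers bounded by a polynomial in $n$. No oracle for generating functions is needed. We make no claim about bit complexity. We write $\Geom(y)$ for the law $k\mapsto(1-y)y^k$, and $\Pois(\omega)$ for the Poisson law of mean $\omega$.

Two known data structures are used. Walker's alias table~\cite{Wa} samples a fixed distribution on $m$ items in time $O(1)$, after $O(m)$ preprocessing. Hagerup, Mehlhorn and Munro~\cite{HMM} maintain $m$ integer weights in $[0,m^C]$, for any fixed $C$, with $O(m)$ initialisation time and constant time per change of a weight. Their structure draws an item with probability proportional to its weight in constant expected time. It extends to real weights in $\{0\}\cup[m^{-C},m^C]$: multiply by $m^C$, round up, and correct by rejection. We call it a \emph{dynamic table}.

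\subsection{Hook walks in constant amortized time}

Let $R$ be the least power of two with $R\ge2L$.

\begin{proposition}\label{prop:dyn}
Let $x$ be admissible. After a preprocessing in time $N^{1+o(1)}$, one can maintain a word $f$, initially the indicator of $[0,\infty)$, under flips of the bits $f(u)$ with $0\le u<R$. Any sequence of $F$ flips takes time $O(F)$, and at any moment a fresh draw from $\nu_f$ takes expected time $O(1)$.
\end{proposition}

We start by splitting~\eqref{eq:nu} into scales. Put $\phi(0)=\phi(-1)=0$, and otherwise $\phi(d):=-\ln\rho(-d)$. Writing $x=e^{-\epsilon}$, we have
\[
\phi(d)=-\int_d^{d+1}\frac{\epsilon\,\mathrm dy}{1-e^{-\epsilon y}}.
\]
The integrand is bounded in absolute value by $1/|y|+\epsilon$, and its derivative by $1/y^2$. So for $d=1$ and for all real $|d|\ge2$,
\begin{equation}\label{eq:phi}
\phi(d)=O(1/|d|+1/N),\qquad \phi'(d)=O(1/d^2).
\end{equation}
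Let $\chi(y)$ be the continuous function equal to $1$ for $|y|\le1$, to $0$ for $|y|\ge2$, and linear in between. The distribution $\nu_f$ is supported on $[0,R]$. For $z$ in this range and $|d|>R$, the bit $f(z+d)$ depends only on the sign of $d$. Hence, up to a factor independent of $z$,
\[
\nu_f(z)\propto f(z)(1-f(z-1))\exp\Big(-\sum_d\phi(d)\chi(d/R)f(z+d)\Big).
\]

A \emph{scale} is a power of two $t\le R$. Put $a_t:=1+t/N$ and, for $t\ge4$,
\[
\phi_t(d):=\phi(d)\big(\chi(d/t)-\chi(2d/t)\big).
\]
By~\eqref{eq:phi}, the function $\phi_t$ is supported in $t/2\le|d|\le2t$, is $O(a_t/t)$, and has Lipschitz constant $O(a_t/t^2)$.

Let $K_2$ be the least power of two with $K_2\ge\sum_{t\le R}a_t$, and let $b_2:=K_2^3$. Let $K_1$ be the least power of two with $K_1\ge\sum_{t\le b_2}a_t$, and let $b_1:=K_1^3$. Thus $K_2=\Theta(\ln N)$ and $K_1=\Theta(\ln\ln N)$. Let $T_1$ and $T_2$ be the sets of scales in $(b_1,b_2]$ and in $(b_2,R]$. Then
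\begin{equation}\label{eq:split}
\nu_f(z)\propto\eta(z)\,e^{-\Phi_1(z)-\Phi_2(z)},
\end{equation}
where
\begin{align*}
\eta(z)&:=f(z)(1-f(z-1))\exp\Big(-\sum_d\phi(d)\chi(d/b_1)f(z+d)\Big),\\
\Phi_i(z)&:=\sum_{t\in T_i}\sum_u\phi_t(u-z)f(u).
\end{align*}
An \emph{$i$-block} is an interval $[kb_i,(k+1)b_i)$ with $k\in\mathbb Z$.

\begin{lemma}\label{lem:far}
There is an absolute constant $M$ such that, for $i=1,2$ and after $N^{1+o(1)}$ preprocessing, one can maintain numbers $\hat\Phi_i(B)$, indexed by the $i$-blocks meeting $[0,R]$, with the following properties.
\begin{itemize}
\item[(a)] Any $F$ flips take time $O(F)$ and cause $O(F)$ changes of these numbers.
\item[(b)] For $z\in B$, one can draw in constant time a random variable $Y$ with $|Y|\le M$ and with mean $\Phi_i(z)-\hat\Phi_i(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
We drop the index $i$, so $b=K^3$ and $|T|\le\sum_{t\in T}a_t\le K$. For $t\in T$ put $\ell_t:=\max(b,t/K)\le t$. A \emph{$t$-zone} is an interval $[k\ell_t,(k+1)\ell_t)$; it is a union of blocks. The left end of an interval $A$ is denoted by $A^-$. We store the following data.
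\begin{itemize}
\item[--] For each block $B$, the number $m(B)$ of ones in $B$, and a copy $m^*(B)$. The copy is reset to $m(B)$ as soon as the two differ by $b/K$. Outside $[0,R)$ these numbers are constant and need not be stored.
\item[--] For each $t$-zone $A$ meeting $[0,R]$, the sum
\[
\Psi_t(A):=\sum_B\phi_t(B^--A^-)\,m^*(B),
\]
and a copy $\hat\Psi_t(A)$. The copy is reset as soon as the two differ by more than $a_t/K$.
\item[--] For each block $B$ meeting $[0,R]$, the sum $\hat\Phi(B):=\sum_{t\in T}\hat\Psi_t(A_t)$, where $A_t$ is the $t$-zone containing $B$.
\end{itemize}
Initially all copies are exact. Computing the data directly takes time $O(RK^2)$.

(a) In $F$ flips there are at most $FK/b$ resets of the numbers $m^*(B)$. Each one modifies $O(t/\ell_t)=O(K)$ values $\Psi_t(A)$ at each scale. This costs $O(FK^2|T|/b)=O(F)$ in total. Each such modification has magnitude $O\big((a_t/t)(b/K)\big)$. Hence the total variation of the values $\Psi_t(A)$, summed over $A$, is $O(Fa_t/\ell_t)$. So there are $O(FK/\ell_t)$ resets of the numbers $\hat\Psi_t(A)$, and each changes $\ell_t/b$ values $\hat\Phi(B)$. Over all scales, this makes $O(FK|T|/b)=O(F)$ changes.

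(b) Fix $t\in T$ and let $A$ be the $t$-zone containing $z$. For $|u-z|\le3t$, let $B_u$ be the block containing $u$, let $d_u:=B_u^--A^-$, and put
\[
Y_{t,u}:=\big(\phi_t(u-z)-\phi_t(d_u)\big)f(u)+\phi_t(d_u)\frac{m(B_u)-m^*(B_u)}b+\frac{\Psi_t(A)-\hat\Psi_t(A)}{6t+1}.
\]
Since $|d_u-(u-z)|<\ell_t\le t$, the range of $u$ covers every block with $\phi_t(d_u)\ne0$. Therefore
\[
\sum_uY_{t,u}=\sum_u\phi_t(u-z)f(u)-\hat\Psi_t(A).
\]
Let $\beta_t:=a_t\ell_t/t$. As $1/K\le\ell_t/t$, each of the three terms of $Y_{t,u}$ is $O(\beta_t/t)$. Moreover
\[
\beta:=\sum_{t\in T}\beta_t\le\sum_{t\in T}a_t\Big(\frac bt+\frac1K\Big)\le2+\frac{b|T|}N=O(1).
\]
Draw $t$ with probability $\beta_t/\beta$ from an alias table, draw $u$ uniformly among its $6t+1$ values, and return $Y:=(6t+1)\beta\,Y_{t,u}/\beta_t$. This variable is $O(1)$ and has the required mean.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dyn}]
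On a $1$-block $B$, the function $\eta$ depends only on the $5b_1$ bits of $f$ in $B$ and in the two nearest $1$-blocks on each side. We keep this pattern as an integer, for each $B$. A flip changes five patterns. For each of the $2^{5b_1}=N^{o(1)}$ possible patterns we precompute the total $\eta(B):=\sum_{z\in B}\eta(z)$ and an alias table for $\eta$ on $B$.

For each $2$-block $B'$ meeting $[0,R]$, we keep a dynamic table of the $1$-blocks $B\subset B'$ with weights $\eta(B)e^{-\hat\Phi_1(B)}$, together with their sum $\Omega(B')$. (Blocks that miss $[0,R]$ have weight zero.) We also keep one dynamic table of the $2$-blocks, with weights $\Omega(B')e^{-\hat\Phi_2(B')}$. Lemma~\ref{lem:far}(b) implies $|\Phi_i-\hat\Phi_i|\le M$. Hence, by~\eqref{eq:phi}, the non-zero weights have logarithm $O(\ln b_2)$ in the tables of the first kind, and $O(\ln N)$ in the last table. The numbers of items are $b_2/b_1$ and $R/b_2+1$, so the weights are polynomially bounded, as required. By Lemma~\ref{lem:far}(a), $F$ flips cause $O(F)$ changes of weights.

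To sample, we draw $B'$, then $B\subset B'$, then $z\in B$. This proposes $z$ with probability proportional to $\eta(z)e^{-\hat\Phi_1(B)-\hat\Phi_2(B')}$. Then, for $i=1,2$, we run a $\Pois(2M)$ number of independent tests. Each test draws a fresh $Y$ by Lemma~\ref{lem:far}(b) and fails with probability $(M+Y)/(2M)$. The probability that no test of index $i$ fails is $\exp(-M-\Phi_i+\hat\Phi_i)\ge e^{-2M}$. We return $z$ if no test fails, and start again otherwise. By~\eqref{eq:split} the output has distribution $\nu_f$. The expected number of rounds is at most $e^{4M}$, and each takes constant expected time.
\end{proof}

\subsection{A coin for the size of a chain}

For an integer $1\le d\le N$ and an admissible $x$, put
\[
\theta_d(x):=\frac{24}d\cdot\frac{1-x}{1-x^N}=O\Big(\frac1{Nd}\Big).
\]

\begin{proposition}\label{prop:coin}
If $\delta(\mu)\ge d$, then $p_{\mu,x}(v)\le\theta_d(x)$ for every integer $v$. Moreover, one can flip a coin of success probability exactly $p_{\mu,x}(v)/\theta_d(x)$ in expected time $O(|\mu|)$.
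\end{proposition}
\begin{proof}
Each of the $d^2$ classes of $\mathbb Z^2$ modulo $d$ meets $\mu$. In each class, a cell $(i,j)$ of $\mu$ that maximises $i+j$ has arm and leg shorter than $d$. So at least $d^2$ cells satisfy $h(c)<2d$.

By~\eqref{eq:hook}, the size of a Boltzmann chain is distributed as $\sum_ch(c)G_c$, where the $G_c\sim\Geom(x^{h(c)})$ are independent. Set aside a cell $c_0$ with $h(c_0)=1$. For $c\ne c_0$, put $g_c:=\lceil N/h(c)\rceil$ and write $G_c=G'_c+g_cG''_c$ with $0\le G'_c<g_c$. The two parts are independent, and $G''_c\sim\Geom(y_c)$ with $y_c:=x^{h(c)g_c}\le e^{-1/2}$. If $h(c)<2d$, then $h(c)g_c<3N$ and $y_c\ge e^{-6}$.

The law $\Geom(y)$ is that of $\sum_{j\ge1}j\Pois(y^j/j)$ with independent terms. Hence the size is distributed as
\[
G_{c_0}+V'+S_K,\qquad V':=\sum_{c\ne c_0}h(c)G'_c,
\]
where all of the following are independent: $G_{c_0}$, $V'$, a variable $K\sim\Pois(\omega)$, and a random walk $(S_k)$ with $S_0=0$. Here $\omega:=-\sum_{c\ne c_0}\ln(1-y_c)$, and a step of the walk is $j\,h(c)g_c\ge N$, where $(c,j)$ has probability $y_c^j/(j\omega)$. After $O(|\mu|)$ preprocessing, a step is drawn in constant expected time. We have $e^{-6}(d^2-1)\le\omega\le|\mu|$, and so
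\[
\Pr(K=k)\le\min(1,\omega^{-1/2})\le24/d\qquad\text{for all }k.
\]

To flip the coin, draw $V'$ and a uniform $U\in(0,1)$. Let $\cK$ be the set of $k$ with $\Pr(K=k)\ge24U/d$. Draw the walk up to time $\max\cK$, put $v_k:=v-V'-S_k$, and succeed with probability
\[
(1-x^N)\sum_{k\in\cK,\ v_k\ge0}x^{v_k}.
\]
This number is at most $1$, because the $v_k$ are at least $N$ apart. Since $k\in\cK$ with probability $\Pr(K=k)\,d/24$, the coin succeeds with probability
\[
\frac{d\,(1-x^N)}{24\,(1-x)}\sum_k\Pr(K=k)\Pr(G_{c_0}=v_k)=\frac{p_{\mu,x}(v)}{\theta_d(x)}.
\]
In particular this ratio is at most $1$. Finally, $\cK$ is empty or is an interval containing the mode $\lfloor\omega\rfloor$, and its expected cardinality is $d/24$. So the expected number of steps of the walk is at most $\omega+d/24=O(|\mu|)$.
\end{proof}

\section{Samplers for plane partitions}\label{sec:samplers}

\subsection{Boltzmann sampler for the slices}

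We store the term $\lambda^s$ of the chain of Lemma~\ref{lem:chain} as the pair $(s,\kappa^s)$. Algorithm~\ref{algo:step} performs one step. It uses the structure of Proposition~\ref{prop:dyn} and a table of $(x;x)_k$ for $k\le2L$.

\begin{algorithm}[ht]\small
\caption{$\textsc{Step}(s,\kappa;x)$}\label{algo:step}
\eIf{$s<0$}{$H\lar-s$; $H'\lar H+L-\kappa_1$; draw $r$ according to~\eqref{eq:packed}\;}{$H'\lar0$; $r\lar0$\;}
\For{$u\lar r$ \KwTo $r+w(\kappa)-1$}{
\eIf{$u-r\notin X(\kappa)$}{$f(u)\lar0$\;}{draw $z$ from $\nu_f$; with probability $1-x^{H'-r+z}$ set $f(z)\lar0$\;}}
$J\lar\{H'-r+u:\ 0\le u<r+w(\kappa),\ f(u)=1\}$\;
reset $f$ to $1$ on $[0,r+w(\kappa))$\;
\Return{the next slice and the gain, $J$ being the set of staying particles}\;
\end{algorithm}

\begin{lemma}\label{lem:step}
For admissible $x$, Algorithm~\ref{algo:step} realises the transition~\eqref{eq:trans} from $\lambda^s$ to $\lambda^{s+1}$. It makes $O\big(1+w(\kappa^s)+w(\kappa^{s+1})\big)$ flips and draws from $\nu_f$, and its other work is of the same order.
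\end{lemma}
\begin{proof}
The set $X:=X(\lambda^s)$ consists of $H'+X(\kappa)$ and, if $s<0$, of the interval $[H,H')$. Position $u$ of the word stands for the site $a=H'-r+u$. Just before position $u$ is treated, $f$ is the translate of $f_{J,a}$, where $J$ has distribution $P_{X\cap[1,a)}$. This holds at the start by~\eqref{eq:packed}, and it is preserved by Proposition~\ref{prop:insert}. The positions used are smaller than $r+w(\kappa)\le2L$.

The work is $O(1+r+w(\kappa))$. An insertion never decreases $|J|$, so at least $r$ columns stay. If $s<0$, each staying column gives a non-empty column of $\kappa^{s+1}$. Hence $r\le w(\kappa^{s+1})$.
\end{proof}

\subsection{Sampler targeted at a given size}

Let $\bQ$ be the Boltzmann model at $\xi$ on $\cP$, which gives $\pi$ a probability proportional to $\xi^{|\pi|}$. Let $\bP$ be $\bQ$ conditioned on $\cP_L$, and write $V:=|\pi|$. We use two results from~\cite{BFP}. The first rests on Wright's asymptotics: for some constant $C>0$,
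\begin{equation}\label{eq:wright}
\bQ(V=n)\sim Cn^{-2/3}.
\end{equation}
The second concerns Pak's bijection~\cite{Pak}. It maps multisets of cells, where the cell $(i,j)$ has size $i+j-1$, to plane partitions of the same size. For every $a$, it matches the multisets supported in $[1,a]^2$ with the plane partitions supported in $[1,a]^2$, and on these it runs in time $O(a^3)$.

\medskip
\noindent\textbf{The exceptional plane partitions.}
Exchanging two axes maps $\cP_L$ onto the plane partitions supported in $[1,L]^2$. Under the Boltzmann model, a given cell of size $h$ occurs in the multiset with probability $\xi^h$. Hence
\begin{equation}\label{eq:out}
\bQ(\pi\notin\cP_L)\le\sum_{h>L}h\,\xi^h=O(N^{-18}\ln N).
\end{equation}
Let $\epsilon_n$ be the proportion of plane partitions of size $n$ that lie outside $\cP_L$. By~\eqref{eq:wright} and~\eqref{eq:out}, $\epsilon_n\le n^{-3}$.

In time $O(n^3)$ one can compute $\epsilon_n$ and draw such a plane partition uniformly. List the cells of $[1,n]^2$, those of $[1,L]^2$ first, and let $h_k$ be the size of the $k$th cell. Let $c_k(v)$ count the multisets of size $v$ that use only the first $k$ cells. The recurrence $c_k(v)=c_{k-1}(v)+c_k(v-h_k)$ gives all these numbers for $v\le n$, and $\epsilon_n=1-c_{L^2}(n)/c_{n^2}(n)$. To sample, choose the last cell used, $k>L^2$, with probability proportional to $c_k(n-h_k)$. Complete the multiset by following the recurrence backwards, apply Pak's bijection, and exchange the axes.

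\medskip
\noindent\textbf{The stages.}
For $k\ge1$ put $d_k:=\lceil2^{1-k}N/1000\rceil$, and let $\bar k$ be the first index with $d_{\bar k}\le N^{1/4}$. Note that $d_{k+1}\ge d_k/2$, and so $d_{\bar k}\ge N^{1/4}/2$. Stage $k<\bar k$ ends when the Durfee size of the current shape first equals $d_{k+1}$. Stage $\bar k$ finishes the chain.

A stage starts from a shape $\lambda$ and a size $v$ that remains to be gained. Stage $0$ uses $x=\xi$. The later stages use the admissible parameter
\begin{equation}\label{eq:tilt}
x:=\begin{cases}\xi e^{1/\sigma}&\text{if }v\ge E,\\ \xi e^{-1/\sigma}&\text{if }v<E,\end{cases}
\qquad \sigma:=16N\sqrt{|\lambda|},\qquad E:=\sum_{c\in\lambda}\frac{h(c)}{\xi^{-h(c)}-1}.
\end{equation}
Here $E$ is the mean size of a Boltzmann chain of shape $\lambda$ at $\xi$.

For the last stage, let $|\lambda|\ge2$. A chain of shape $\lambda$ is \emph{reduced} unless its last non-empty term is $(1)$ and deleting this term leaves a chain. Every chain arises in a unique way from a reduced chain by inserting $j\ge0$ terms $(1)$ before the empty terms. This increases the size by $j$.

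\begin{algorithm}[ht]\small
\caption{$\textsc{SamplePlanePartition}[n]$}\label{algo:main}
draw $U$ uniformly in $(0,1)$\;
\If{$U\le n^{-3}$}{compute $\epsilon_n$\;
\lIf{$U\le\epsilon_n$}{\Return{a uniform plane partition of size $n$ outside $\cP_L$}}}
$\lambda\lar(L^L)$, stored as $(-L,\emptyset)$; $v\lar n$\;
\For{$k\lar0$ \KwTo $\bar k$}{
choose $x$ as above, and do the preprocessing for \textsc{Step}\;
\Repeat{the trial is accepted}{
\eIf{$k<\bar k$}{
from $\lambda$, call \textsc{Step} until the Durfee size is $d_{k+1}$\;
let $\mu$ be the shape reached and $g$ the total gain\;
accept with probability $p_{\mu,x}(v-g)/\theta_{d_{k+1}}(x)$ (Proposition~\ref{prop:coin})\;}{
from $\lambda$, call \textsc{Step} until the shape is empty\;
reduce the chain obtained, and let $g$ be the size of the reduced chain\;
if $g\le v$, accept with probability $x^{v-g}$, and then insert $v-g$ terms $(1)$\;}}
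record the accepted slices\;
\lIf{$k<\bar k$}{$\lambda\lar\mu$; $v\lar v-g$}}
\Return{the recorded slices}\;
\end{algorithm}

Write $\Theta_k:=\theta_{d_{k+1}}(x)$ for $k<\bar k$, and $\Theta_{\bar k}:=1-x$.

\begin{lemma}\label{lem:stage}
Suppose that stage $k$ starts from $(\lambda,v)$ with $p_{\lambda,x}(v)>0$. Each trial is accepted with probability $p_{\lambda,x}(v)/\Theta_k$. The accepted path is distributed as the corresponding initial part of a uniform chain of shape $\lambda$ and size $v$.
\end{lemma}
\begin{proof}
Let $k<\bar k$. The Durfee size drops by at most one per step, so every chain has a unique initial part that ends on first reaching $d_{k+1}$. Consider such a path, with end $\mu$ and gain $g$. Let $c$ be the number of chains of shape $\mu$ and size $v-g$. The path is proposed and accepted with probability
\[
\frac{x^gZ_\mu(x)}{Z_\lambda(x)}\cdot\frac{c\,x^{v-g}}{Z_\mu(x)\,\Theta_k}=\frac{c\,x^v}{Z_\lambda(x)\,\Theta_k}.
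\]
This is proportional to the number $c$ of its completions, and the sum over all paths is $p_{\lambda,x}(v)/\Theta_k$.

For $k=\bar k$, a given reduced chain of size $g$ is obtained with probability $x^g/((1-x)Z_\lambda(x))$. So each chain of size $v$ is produced with probability $x^v/(Z_\lambda(x)\Theta_{\bar k})$.
\end{proof}

\begin{theorem}[Optimal sampler for plane partitions]\label{theo:main}
The algorithm $\textsc{SamplePlanePartition}[n]$ outputs the non-zero entries of a uniformly random plane partition of size exactly $n$. Its expected running time is $O(n^{2/3})$.

Conversely, with probability tending to $1$, a uniformly random plane partition of size $n$ has $\Omega(n^{2/3})$ non-zero entries. Hence every exact-size sampler that writes these entries has expected running time $\Omega(n^{2/3})$. The same holds for approximate-size samplers with a fixed tolerance-ratio $\varepsilon\in(0,1)$, that is, samplers with output size in $[n(1-\varepsilon),n(1+\varepsilon)]$ that are uniform on each size.
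\end{theorem}

Uniformity is already established. The exceptional branch is taken with probability exactly $\epsilon_n$. Otherwise, Lemmas~\ref{lem:chain} and~\ref{lem:stage} show that the output is uniform among the elements of $\cP_L$ of size $n$. The bounds on the running time are proved in the next section.

\section{Analysis of the complexity}\label{sec:comp}

We first estimate the widths of the slices under the Boltzmann model. We then express the cost of each stage as an expectation under that same model, with no conditioning on the size.

By~\eqref{eq:out} we have $\bP\le2\bQ$. From~\eqref{eq:wright} and $\epsilon_n\le n^{-3}$, and from Proposition~\ref{prop:coin} applied to $(L^L)$ with $d=\lfloor N\rfloor$, we get
\begin{equation}\label{eq:local}
\bP(V=n)=\Omega(N^{-2}),\qquad\max_v\bP(V=v)=O(N^{-2}).
\end{equation}
Expectations $\bE$ and norms $\|\cdot\|_p$ refer to $\bP$.

\subsection{Widths of the slices}

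\begin{lemma}\label{lem:surface}
Let $W:=\sum_sw(\kappa^s)$. Then $\|W\|_8=O(N^2)$ and $\bE[W\mid V=n]=O(N^2)$.
\end{lemma}
\begin{proof}
The quantity $W$ is at most the sum of three terms: the sum of the first row, the sum of the first column, and the number of non-zero entries. These are the areas of the three projections of the heap, so they have the same law under $\bQ$. Deleting a given first row of sum $a$ is injective, so this row has probability at most $\xi^a$. There are at most $e^{3\sqrt a}$ partitions of $a$. Hence the first row has sum $a$ with probability at most $e^{3\sqrt a-a/N}$, which is at most $e^{-a/(2N)}$ for $a\ge36N^2$. Both claims follow, the second by~\eqref{eq:local}.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $s\ge0$ be such that $D_s:=N\xi^{s/2}\le N/10$. Then
\[
\|w(\kappa^s)\|_4=O\big(D_s+\sqrt{D_s}\big).
\]
Moreover, outside an event of probability $O(e^{-D_s})$ under $\bQ$ and under $\bP$,
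\[
w(\kappa^s)\le20D_s\qquad\text{and}\qquad\delta(\kappa^s)>D_s/80.
\]
\end{lemma}
\begin{proof}
It suffices to work under $\bQ$. Write $D=D_s$ and $\kappa=\kappa^s$. By~\cite{OR}, the slice $\kappa$ follows the Schur measure
\[
\mathsf s_\kappa(\mathbf x)\,\mathsf s_\kappa(\mathbf y)\prod_{i,j\ge1}(1-x_iy_j),\qquad x_i=\xi^{s+i-1/2},\quad y_j=\xi^{j-1/2}.
\]
Let $\mathsf h_m$ and $\mathsf e_m$ be the complete and elementary symmetric functions. If $\kappa_1=m$, the Pieri rule gives $\mathsf s_\kappa\le\mathsf h_m\mathsf s_{\bar\kappa}$, where $\bar\kappa$ is $\kappa$ without its first row. If $\ell(\kappa)=m$, the same holds with the first column removed and with $\mathsf e_m\le\mathsf h_m$. Summing over $\bar\kappa$, we see that for $m\ge1$ each of the events $\kappa_1=m$ and $\ell(\kappa)=m$ has probability at most
\[
\mathsf h_m(\mathbf x)\mathsf h_m(\mathbf y)=\frac{\xi^{(s+1)m}}{(\xi;\xi)_m^2}\le\Big(\frac{eD}N+\frac{eD}m\Big)^{2m}.
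\]
Here we used $(1-\xi^j)^{-1}\le(N+m)/j$ for $j\le m$, and $m!\ge(m/e)^m$. For $m\ge10D$ the bracket is at most $\min(e/5,2eD)$. As $(e/5)^2<1/e$, the bound is then $O(\min(1,D^2)e^{-m})$. This gives the norm estimate, and shows that $w(\kappa)\le20D$ outside probability $O(e^{-D})$.

By the Cauchy identity, the mean of $e^{-|\kappa|}$ is
\[
\prod_{i,j}\frac{1-x_iy_j}{1-x_iy_j/e}\le\exp\Big(-(1-1/e)\frac{\xi^{s+1}}{(1-\xi)^2}\Big)\le e^{-D^2/2}.
\]
So $|\kappa|>D^2/4$ outside probability $e^{-D^2/4}=O(e^{-D})$. The bound on $\delta(\kappa)$ now follows from~\eqref{eq:durfee}.
\end{proof}

\subsection{Cost of a stage}

For $\pi\in\cP_L$ and $1\le k\le\bar k$, let $\tau_k$ be the first time $s$ with $\delta(\lambda^s)=d_k$, and put $\tau_0:=-L$. Define
\[
C_0:=L+W+|\lambda^{\tau_1}|,\qquad C_k:=|\lambda^{\tau_k}|+\sum_{s\ge\tau_k}w(\kappa^s)\quad(k\ge1).
\]
We view a trial of stage $k$ as the beginning of a complete Boltzmann chain at parameter $x$. By Lemma~\ref{lem:step} and Propositions~\ref{prop:dyn} and~\ref{prop:coin}, its expected amortized cost is at most a constant times the mean of $C_k$ for that chain. (If $k\ge1$ and $\tau_k<0$, the number of steps at negative times is at most $L\le|\lambda^{\tau_k}|$.) The term $|\lambda^{\tau_k}|$ also covers the computation of~\eqref{eq:tilt}.

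Let $\Lambda_k$ be the expected cost of stage $k$, given that the exceptional branch is not taken, and without the preprocessing for \textsc{Step}. Let $\cH$ be the history $(\lambda^s)_{s\le\tau_k}$. It determines the values $\lambda,v,x,\Theta_k$ of stage $k$, and also $\sigma$ and $E$ when $k\ge1$. We regard these values as random variables under $\bP$.

\begin{lemma}\label{lem:cost}
For $0\le k\le\bar k$,
\[
\Lambda_k=O\Big(N^2\,\bE\big[\Theta_k\,C_k\,(x/\xi)^{V-n}\big]\Big).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stage}, the algorithm enters stage $k$ with history $\cH$ with probability $\bP(\cH)\,p_{\lambda,\xi}(v)/\bP(V=n)$. It then makes $\Theta_k/p_{\lambda,x}(v)$ trials on average. By Wald's identity, the contribution of $\cH$ to $\Lambda_k$ is at most a constant times
\[
\frac{\bP(\cH)\,\Theta_k}{\bP(V=n)}\cdot\frac{p_{\lambda,\xi}(v)}{p_{\lambda,x}(v)}\sum_\gamma C_k\frac{x^{|\gamma|}}{Z_\lambda(x)}
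=\frac{\bP(\cH)\,\Theta_k}{\bP(V=n)}\sum_\gamma C_k\frac{\xi^{|\gamma|}}{Z_\lambda(\xi)}\Big(\frac x\xi\Big)^{|\gamma|-v},
\]
where $\gamma$ runs over the chains of shape $\lambda$. The equality holds because the number of chains of size $v$ cancels in the ratio. For the plane partition made of $\cH$ followed by $\gamma$, we have $|\gamma|-v=V-n$. Summing over $\cH$ and using~\eqref{eq:local} gives the claim.
\end{proof}

\begin{lemma}\label{lem:moment}
For $1\le k\le\bar k$,
\[
\|C_k\|_4=O(Nd_k)\qquad\text{and}\qquad\bE\big[C_k\,(x/\xi)^{V-n}\big]=O\big(N^{1/2}d_k^{3/2}\big).
\]
\end{lemma}
\begin{proof}
Let $s_k$ be the largest integer with $D_{s_k}\ge80d_k$. Then $s_k\ge0$ and $D_{s_k}\le81d_k\le N/10$. Let $\cG$ be the event that the two inequalities of Lemma~\ref{lem:slice} hold at time $s_k$. Its complement has probability $O(e^{-N^{1/4}})$.

On $\cG$ we have $\tau_k>s_k$. Widths are non-increasing for $s\ge0$, so~\eqref{eq:durfee} gives $|\lambda^{\tau_k}|\le1620\,d_k^2$, and hence $\sigma\le650Nd_k$. Outside $\cG$ we use $C_k\le L^2+W$. Lemmas~\ref{lem:surface} and~\ref{lem:slice} and the Cauchy--Schwarz inequality yield
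\[
\|C_k\|_4=O\Big(d_k^2+\sum_{s\ge s_k}\big(D_s+\sqrt{D_s}\big)+L^2\,\bP(\cG^c)^{1/8}\Big)=O(Nd_k).
\]

Let $\gamma$ be the part of the chain from time $\tau_k$ on, and put $\Delta:=\big||\gamma|-E\big|/\sigma$. We have $V-n=(|\gamma|-E)-(v-E)$. By the choice of sign in~\eqref{eq:tilt} and the triangle inequality,
\begin{equation}\label{eq:tiltbound}
(x/\xi)^{V-n}\le e^{\Delta-|v-E|/\sigma}\le e^{2\Delta}\,e^{-|V-n|/\sigma}.
\end{equation}

Given $\cH$, the second derivative of $y\mapsto\ln\bE[e^{y|\gamma|}\mid\cH]$ is the variance of the size of a Boltzmann chain of shape $\lambda$ at $\xi e^y$. With $\epsilon=1/N-y$, it equals
\[
\sum_{c\in\lambda}\frac{h(c)^2}{4\sinh^2(\epsilon h(c)/2)}\le\frac{|\lambda|}{\epsilon^2}\le4N^2|\lambda|\qquad\text{for }|y|\le\frac1{2N}.
\]
Taylor's formula at $y=\pm8/\sigma$ then gives $\bE[e^{8\Delta}\mid\cH]\le2e^{1/2}$. Thus $\|e^{2\Delta}\|_4=O(1)$.

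Finally, by the upper bound in~\eqref{eq:local},
\[
\bE\big[e^{-2|V-n|/\sigma}\big]\le\bP(\cG^c)+O(N^{-2})\sum_{j\in\mathbb Z}e^{-2|j|/(650Nd_k)}=O(d_k/N).
\]
We apply H\"older's inequality, with exponents $4,4,2$, to $C_k$ and the two factors of~\eqref{eq:tiltbound}. The result is $O\big(Nd_k\sqrt{d_k/N}\big)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

In stage $0$ we have $x=\xi$ and $\Theta_0=O(N^{-2})$. Since $C_0\le L+W+C_1$, Lemmas~\ref{lem:surface}, \ref{lem:cost} and~\ref{lem:moment} give $\Lambda_0=O(N^2)$.

For $1\le k<\bar k$ we have $\Theta_k=O(1/(Nd_k))$. Lemmas~\ref{lem:cost} and~\ref{lem:moment} give
\[
\Lambda_k=O\big(N^{3/2}d_k^{1/2}\big)=O\big(2^{-k/2}N^2\big),
\]
and these costs sum to $O(N^2)$.

In the last stage $\Theta_{\bar k}=O(1/N)$, so
\[
\Lambda_{\bar k}=O\big(N^{3/2}d_{\bar k}^{\,3/2}\big)=O(N^{15/8}).
\]

The $O(\ln N)$ preprocessings take time $N^{1+o(1)}$ altogether. Inserting the final terms $(1)$ and writing the output takes time $O(L+W)$, whose expectation is $O(N^2)$ by Lemma~\ref{lem:surface}. The exceptional branch costs $O(n^3)$ with probability $n^{-3}$. Hence the expected running time is $O(N^2)=O(n^{2/3})$.

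For the lower bound, choose $s\ge0$ with $N/11\le D_s\le N/10$. By Lemma~\ref{lem:slice} and~\eqref{eq:wright}, a uniform plane partition of size $n$ satisfies $\delta(\kappa^s)>N/880$, except with probability $O(N^2e^{-N/11})$. With $d=\delta(\kappa^s)$, the entry $\pi_{d,d+s}$ is non-zero, so $\pi$ has at least $d^2=\Omega(n^{2/3})$ non-zero entries. For approximate-size sampling, the same bound applies to each size that is at least $(1-\varepsilon)n$. \qed

\begin{thebibliography}{99}

\bibitem{AD}
R.~Arratia and S.~DeSalvo.
Probabilistic divide-and-conquer: a new exact simulation method, with integer partitions as an example.
\emph{Combin. Probab. Comput.}, 25(3):324--351, 2016. arXiv:1110.3856.

\bibitem{BR}
A.~Beskos and G.~O. Roberts.
Exact simulation of diffusions.
\emph{Ann. Appl. Probab.}, 15(4):2422--2444, 2005.

\bibitem{BBBCCV}
D.~Betea, C.~Boutillier, J.~Bouttier, G.~Chapuy, S.~Corteel, and M.~Vuleti\'c.
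Perfect sampling algorithms for Schur processes.
\emph{Markov Process. Related Fields}, 24:381--418, 2018. arXiv:1407.3764.

\bibitem{BFP}
O.~Bodini, \'E.~Fusy, and C.~Pivoteau.
Random sampling of plane partitions.
\emph{Combin. Probab. Comput.}, 19:201--226, 2010. arXiv:0712.0111.

\bibitem{Bo}
A.~Borodin.
Schur dynamics of the Schur processes.
\emph{Adv. Math.}, 228(4):2268--2291, 2011.

\bibitem{CK}
R.~Cerf and R.~Kenyon.
The low-temperature expansion of the Wulff crystal in the 3D Ising model.
\emph{Comm. Math. Phys.}, 222(1):147--179, 2001.

\bibitem{De}
S.~DeSalvo.
Probabilistic divide-and-conquer: deterministic second half.
\emph{Adv. in Appl. Math.}, 92:17--50, 2018. arXiv:1411.6698.

\bibitem{DFLS}
P.~Duchon, P.~Flajolet, G.~Louchard, and G.~Schaeffer.
Boltzmann samplers for the random generation of combinatorial structures.
\emph{Combin. Probab. Comput.}, 13(4--5):577--625, 2004.

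\bibitem{Er}
P.~Erd\H{o}s.
On a lemma of Littlewood and Offord.
\emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{GNW}
C.~Greene, A.~Nijenhuis, and H.~S. Wilf.
A probabilistic proof of a formula for the number of Young tableaux of a given shape.
\emph{Adv. Math.}, 31(1):104--109, 1979.

\bibitem{GR}
L.~Greengard and V.~Rokhlin.
A fast algorithm for particle simulations.
\emph{J. Comput. Phys.}, 73(2):325--348, 1987.

\bibitem{HMM}
T.~Hagerup, K.~Mehlhorn, and J.~I. Munro.
Maintaining discrete probability distributions optimally.
In \emph{ICALP 1993}, Lecture Notes in Comput. Sci. 700, pages 253--264. Springer, 1993.
See also the report \emph{Optimal algorithms for generating discrete random variables with changing distributions} by the same authors.

\bibitem{Ke}
S.~Kerov.
A $q$-analog of the hook walk algorithm for random Young tableaux.
\emph{J. Algebraic Combin.}, 2(4):383--396, 1993.

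\bibitem{Kr}
C.~Krattenthaler.
Another involution principle-free bijective proof of Stanley's hook-content formula.
\emph{J. Combin. Theory Ser. A}, 88(1):66--92, 1999.

\bibitem{OR}
A.~Okounkov and N.~Reshetikhin.
Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram.
\emph{J. Amer. Math. Soc.}, 16(3):581--603, 2003.

\bibitem{Pak}
I.~Pak.
Hook length formula and geometric combinatorics.
\emph{S\'em. Lothar. Combin.}, 46:Art. B46f, 2001/02.

\bibitem{Pe}
L.~Petrov.
Noncolliding Macdonald walks with an absorbing wall.
\emph{SIGMA}, 18:Paper 079, 2022.

\bibitem{PT}
L.~Petrov and M.~Tikhonov.
Asymptotics of noncolliding $q$-exchangeable random walks.
arXiv:2303.02380, 2023.

\bibitem{St}
R.~P. Stanley.
\emph{Enumerative Combinatorics}, volume~2.
Cambridge University Press, 1999.

\bibitem{Wa}
A.~J. Walker.
An efficient method for generating discrete random variables with general distributions.
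\emph{ACM Trans. Math. Software}, 3(3):253--256, 1977.

\bibitem{Wr}
E.~M. Wright.
Asymptotic partition formulae, I: Plane partitions.
\emph{Quart. J. Math. Oxford}, 2:177--189, 1931.

\end{thebibliography}

\end{document}
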